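\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of Mignon's existence theorem\\ for plane curves with ordinary multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hilb}{\mathrm{Hilb}}

\begin{document}
\maketitle

\section*{Introduction}

Fix positive integers $d$ and $m_1,\ldots,m_r$. Write $V(d;m_1,\ldots,m_r)$ for the set of irreducible complex plane curves of degree $d$ which have $r$ ordinary points of multiplicities $m_1,\ldots,m_r$ and are smooth elsewhere. (An ordinary point of multiplicity $1$ is a smooth point.) A natural place to look for such a curve is the linear system $E$ of curves of degree $d$ with multiplicity at least $m_i$ at $P_i$, where $P_1,\ldots,P_r$ are general points of $\p^2$. Counting conditions predicts for $E$ the dimension
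$$e=\max\Bigl(-1,\ \frac{d(d+3)}2-\sum_{i=1}^r\frac{m_i(m_i+1)}2\Bigr).$$
We give a self-contained proof of Mignon's theorem \cite{mig}, in the following explicit form.

\begin{theorem}\label{main}
Let $m$ be a positive integer. Suppose that $m_i\leq m$ for all $i$ and that $d\geq 20(m+1)^3$. Then $\dim E=e$. If $e\geq 0$, a general member of $E$ is irreducible, has an ordinary point of multiplicity $m_i$ at each $P_i$, and has no other singularity; in particular $V(d;m_1,\ldots,m_r)\neq\emptyset$.
\end{theorem}

The difficulty lies in the small values of $e$. For $e=0$ the curve does not move in $E$, so Bertini's theorem says nothing about it. Earlier existence theorems, such as that of Greuel, Lossen and Shustin \cite{gls1}, need systems of large dimension (see \cite{gs} for a survey). Mignon first treated multiplicities at most $3$ in \cite{mig3}.

His proof of the general case rests on two substantial results. One is the asymptotic vanishing theorem of Alexander and Hirschowitz \cite{ah}, in a refined form which allows points on an auxiliary curve of high degree, together with their differential Horace lemma. The other is his Geometric Horace Lemma \cite{mighor}, which controls the smoothing of a reducible limit curve. We use none of these. Beyond polynomial algebra and dimension counts, we need only the Hilbert scheme of points and Serre duality. In particular the equality $\dim E=e$, which is the plane case of the main theorem of \cite{ah}, is proved along the way. The bound on $d$ is also smaller: the one announced in \cite{mig} is $2(38(m+2))^{2^{m-1}}$. The conjecture of Hirschowitz \cite{hi2} predicts a bound linear in $m$.

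The ingredients of the proof have well-known sources. Lemma \ref{rough} is the elementary Horace method of Hirschowitz \cite{hi1}, applied to a line. Colliding four fat points of equal multiplicity into a monomial scheme is an idea of \'Evain \cite{ev1,ev2}. (Collisions also appear in Tevelev's account \cite{tev} of OpenAI's recent proof of Nagata's conjecture, which we do not use.) Moving a tangent cone by linear substitutions is akin to the transversality argument of Ciliberto and Miranda \cite{cm}. Differentiating a curve with respect to its multiple points goes back to Terracini \cite{ter}; it is the basis of Xu's work \cite{xu} and of the smoothness criteria for equisingular families \cite{gls2}. What we believe to be new is the way these are combined in Proposition \ref{key}.

\medskip
\noindent\emph{\textbf{Strategy of the proof}}

Let $F(x,y)=0$ be a curve of $E$. If the points are allowed to move vertically, the linearized conditions need only be satisfied modulo the derivative $F_y$. We show that, modulo $F_y$, they are already independent in degree $d-m-1$. The whole theorem follows from this, essentially by counting dimensions.

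The Horace method computes the number of conditions imposed by a general scheme up to an error of order $md$. We make no attempt to reduce this error. Instead we collide many quadruples of points, each into a monomial scheme with the following property: either $F$ satisfies one more condition there, or one condition disappears modulo $F_y$. Since $F\neq0$, the first case cannot occur too often. So the second occurs often enough to absorb the error.

\medskip
\noindent\emph{\textbf{Contents}}

Section 1 introduces the monomial schemes, and Section 2 describes the collision. Section 3 contains the Horace estimate. In Section 4 we prove the independence modulo $F_y$, and in Section 5 we deduce Theorem \ref{main}.

\section{Monomial schemes in the plane}

\subsection{Notation}

Let $R=\C[x,y]$ be the ring of the affine plane $\A^2\subset\p^2$. For $n\geq -1$, let $R_n$ be the space of polynomials of degree at most $n$. We identify it with the space of forms of degree $n$ on $\p^2$; its dimension is $N_n=(n+1)(n+2)/2$. A finite subscheme $W\subset\A^2$ has an ideal $I_W\subset R$ and a degree $\deg W=\dim R/I_W$. The subschemes of degree $k$ are parameterized by the Hilbert scheme $\Hilb^k$ of $\A^2$. The \emph{fat point} of multiplicity $\mu$ at $P$ is defined by $\mm_P^\mu$, where $\mm_P$ is the maximal ideal of $P$.

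List the monomials by increasing degree and, within a degree, by increasing exponent of $y$:
$$u_1,u_2,u_3,\ldots\ =\ 1,\ x,\ y,\ x^2,\ xy,\ y^2,\ x^3,\ldots$$

\begin{definition}
For $k\geq 0$, let $I_k$ be the ideal with basis $u_{k+1},u_{k+2},\ldots$ The \emph{segment} $Y_k(Q)$ is the scheme defined by $I_k$, translated from the origin to the point $Q\in\A^2$. It has degree $k$. Its \emph{width} is the least integer $w\geq0$ such that $k\leq w(w+1)/2$.
\end{definition}

A fat point of multiplicity $\mu$ is a segment of width $\mu$.

\subsection{Trace and residue on a line}\label{trace}

Let $L$ be the line $y=0$. For a finite scheme $W$, put $\tau(W)=\deg(W\cap L)$, and let $W'$ be the residual scheme, defined by $(I_W:y)$. Then $\deg W'=\deg W-\tau(W)$.

Let $w$ be the width of $Y_k$, with $k\geq1$. Among $u_1,\ldots,u_k$ there are $w$ powers of $x$, namely $1,\ldots,x^{w-1}$. The others are $yu_1,\ldots,yu_{k-w}$, because multiplication by $y$ preserves the order. Hence
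$$I_k+(y)=(x^w,y),\qquad (I_k:y)=I_{k-w},\qquad k-w\leq (w-1)w/2 .$$
So a segment of width $w$ supported on $L$ contributes $w$ to $\tau$, and its residue is a segment of width at most $w-1$. Segments supported off $L$ are unchanged in $W'$. In particular, if $W$ is a disjoint union of segments, so is $W'$, and $\tau(W')\leq\max(\tau(W)-1,0)$.

\section{The collision of four fat points}

In this section $\mu$ is a positive integer and $k=2\mu(\mu+1)$ is the degree of four fat points of multiplicity $\mu$. There are $k-\mu$ monomials of degree less than $2\mu$, so
$$u_k=x^{\mu+1}y^{\mu-1},\qquad u_{k+1}=x^\mu y^\mu,\qquad I_k=(xy,y^2)^\mu+(x,y)^{2\mu+1}.$$
The segments $Y_{k-1}$, $Y_k$ and $Y_{k+1}$ have width at most $2\mu+1$.

\begin{lemma}\label{collision}
In $\Hilb^k$, the segment $Y_k(Q)$ lies in the closure of the set of disjoint unions of four fat points of multiplicity $\mu$.
\end{lemma}

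\begin{proof}
This closure $K$ is stable under affine transformations, so we may take $Q$ to be the origin. For $t\neq0$, the ideal $(x(x-t),\,y(y-t))^\mu$ defines four fat points of multiplicity $\mu$. Its flat limit at $t=0$ contains $J=(x^2,y^2)^\mu$. The monomials outside $J$ are the products of $1,x,y,xy$ with the $x^{2i}y^{2j}$, $i+j<\mu$. There are $k$ of them, so the limit equals $J$, and $J\in K$. They have degree at most $2\mu$, so $J\supset(x,y)^{2\mu+1}$.

Now substitute $y+tx$ for $x$, with $t\neq0$. This turns $J$ into the ideal $(2xy+tx^2,\,y^2)^\mu$, which therefore belongs to $K$ and contains $(x,y)^{2\mu+1}$. Its flat limit at $t=0$ contains $I_k$, and equals $I_k$ since both have colength $k$.
\end{proof}

\begin{lemma}\label{alternative}
If $F\in R$ vanishes on $Y_k(Q)$ but not on $Y_{k+1}(Q)$, then
$$I_{Y_{k-1}(Q)}\subset I_{Y_k(Q)}+(F_y).$$
\end{lemma}

\begin{proof}
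Translate $Q$ to the origin. Then $F$ is the sum of a term $ax^\mu y^\mu$ with $a\neq0$, of terms of degree $2\mu$ divisible by $y^{\mu+1}$, and of terms of higher degree. The operator $x\,\partial/\partial y$ sends the last two kinds of terms into $I_k$. Thus $xF_y\equiv\mu a\,u_k$ modulo $I_k$, while $I_{k-1}=I_k+\C u_k$.
\end{proof}

\section{An approximate vanishing lemma}

\begin{lemma}\label{rough}
Let $b\geq0$ and $n\geq-1$ be integers, and let $W$ be a union of segments of width at most $b+1$, supported at general points.
\begin{itemize}
\item[(a)] If $\deg W\geq N_n+b(n+1)$, then $R_n\cap I_W=0$.
\item[(b)] If $\deg W\leq N_n-b(n+1)$, then $R_n+I_W=R$.
\end{itemize}
\end{lemma}

\begin{proof}
We allow some of the segments to be supported at given distinct points of $L$. The others remain general, and we call them \emph{free}. We prove the following by induction on $n$.
\begin{itemize}
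\item[(a$'$)] If $\tau(W)\leq n+1+b$ and $\deg W\geq N_n+b(n+1)$, then $R_n\cap I_W=0$.
\item[(b$'$)] If $\tau(W)\leq n+1$, and if either $\deg W\leq N_n-b(n+1)$ or no segment is free, then $R_n+I_W=R$.
\end{itemize}
For $n=-1$, (a$'$) is trivial, and in (b$'$) the scheme $W$ is empty. Let $n\geq0$. Both conclusions are open conditions on the supports, so it suffices to prove them after moving some free segments to new points of $L$. Each such move increases $\tau$ by at most $b+1$.

\smallskip
\noindent$\bullet$ For (a$'$), move free segments to $L$ as long as $\tau(W)\leq n$. We cannot run out of them, since a scheme with no free segment and $\tau\leq n$ has degree at most $\tau(\tau+1)/2<N_n$. So we reach $n+1\leq\tau(W)\leq n+1+b$. By \ref{trace},
$$\tau(W')\leq n+b,\qquad \deg W'\geq N_n+b(n+1)-(n+1+b)=N_{n-1}+bn.$$
Hence $R_{n-1}\cap I_{W'}=0$ by induction. As $\tau(W)>n$, every element of $R_n\cap I_W$ vanishes on $L$, and so lies in $y(R_{n-1}\cap I_{W'})=0$.

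\smallskip
\noindent$\bullet$ For (b$'$), move free segments to $L$ as long as this keeps $\tau(W)\leq n+1$. At the end, either no segment is free, or $\tau(W)\geq n+1-b$. In the second case
$$\deg W'\leq N_n-b(n+1)-(n+1-b)=N_{n-1}-bn.$$
In both cases $\tau(W')\leq n$, so $R_{n-1}+I_{W'}=R$ by induction. Multiplying by $y$ gives $(y)\subset R_n+I_W$. Finally $R_n+I_W+(y)=R$, by interpolation in one variable, because $\tau(W)\leq n+1$.
\end{proof}

\section{Systems with moving points}

From now on $m_i\leq m$ for all $i$, and $d\geq20(m+1)^3$. For an $r$-tuple $P=(P_1,\ldots,P_r)$ of distinct points of $\A^2$, let $Z(P)$ be the union of the fat points of multiplicity $m_i$ at $P_i$. Its degree is $\delta=\sum m_i(m_i+1)/2$.

\begin{proposition}\label{key}
There is a nonempty open set $U\subset(\A^2)^r$ of $r$-tuples of distinct points such that, for $P\in U$, the scheme $Z=Z(P)$ satisfies
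\begin{equation}\label{star}
R_{d-m-1}+I_Z+(F_y)=R\quad\text{for every nonzero }F\in R_d\cap I_Z .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{rough} with $b=2m$, in degrees $d$ and $d-m-1$, and note that $N_{d-m-1}\geq N_d-(m+1)(d+1)$. For a general union $W$ of segments of width at most $2m+1$, we get
\begin{align}
\deg W\geq N_d+2m(d+1)\quad&\Longrightarrow\quad R_d\cap I_W=0,\label{A}\\
\deg W\leq N_d-(3m+1)(d+1)\quad&\Longrightarrow\quad R_{d-m-1}+I_W=R.\label{B}
\end{align}
If (\ref{B}) applies to $Z(P)$, we are done. So assume that
$$\delta>N_d-(3m+1)(d+1)=(d+1)(d-6m)/2,$$
and put $c=(5m+1)(d+1)$. Since $\delta\leq rm(m+1)/2$ and $d-6m\geq20m(m+1)^2$, we have
$$r>20(m+1)(d+1)\geq4c+3m.$$
Grouping the points into quadruples of equal multiplicity leaves at most $3m$ of them unused. We can therefore choose $c$ disjoint such quadruples.

\smallskip
\noindent$\bullet$ \emph{A special scheme.} Replace the $j$-th quadruple by the segment $Y_{k_j}(Q_j)$ of Lemma \ref{collision}, for $1\leq j\leq c$, and keep the other fat points. The resulting scheme $Z_0$ lies in the closure of the set of the $Z(P)$ in $\Hilb^\delta$. We take its support general. Then (\ref{A}) and (\ref{B}) hold for each of the finitely many schemes obtained from $Z_0$ by changing each $k_j$ by at most $1$.

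We claim that $Z_0$ satisfies (\ref{star}). Let $F\in R_d\cap I_{Z_0}$ be nonzero, and let $s$ be the number of indices $j$ such that $F$ vanishes on $Y_{k_j+1}(Q_j)$. Raising these $k_j$ by $1$ gives a scheme of degree $\delta+s$ on which $F$ vanishes. By (\ref{A}),
$$\delta+s<N_d+2m(d+1).$$
Now let $W$ be obtained from $Z_0$ by lowering $k_j$ by $1$ for the other $c-s$ indices. Lemma \ref{alternative} gives $I_W\subset I_{Z_0}+(F_y)$, since this inclusion can be checked at each point. Moreover
$$\deg W=\delta+s-c<N_d-(3m+1)(d+1).$$
So $R_{d-m-1}+I_W=R$ by (\ref{B}), and the claim follows.

\smallskip
\noindent$\bullet$ \emph{Openness.} In $\Hilb^\delta\times\p(R_d)$, consider the pairs $(Z,[F])$ such that $F\in I_Z$ and the linear map
$$R_{d-m-1}\oplus R/I_Z\longrightarrow R/I_Z,\qquad (G,A)\longmapsto G+AF_y$$
is not surjective. They form a closed set, because the $R/I_Z$ are the fibres of a vector bundle of algebras on $\Hilb^\delta$. As $\p(R_d)$ is complete, the image of this set in $\Hilb^\delta$ is closed. Thus (\ref{star}) is an open condition on $Z$. It holds for $Z_0$, hence for some $Z(P)$, hence for all $P$ in a nonempty open set.
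\end{proof}

The $m+1$ spare degrees allow us to prescribe a jet at one more point. This is the usual Castelnuovo--Mumford argument; compare \cite[Section 4]{mig}. By the $m$-jet of a form at $Q\in\p^2$ we mean its Taylor polynomial of degree $m$, in an affine chart containing $Q$.

\begin{lemma}\label{jets}
Let $P\in U$, let $F\in R_d\cap I_{Z(P)}$ be nonzero, and let $Q\in\p^2$. Given $\xi_1,\ldots,\xi_r\in R$ and an $m$-jet at $Q$, there exist $G\in R_d$ with this jet and $v_i\in\C$ such that
$$G+v_iF_y\equiv\xi_i\pmod{\mm_{P_i}^{m_i}}\qquad\text{whenever }P_i\neq Q.$$
\end{lemma}

\begin{proof}
Choose $G_0\in R_d$ with the given jet. Let $\ell\in R_1$ be the equation of a line through $Q$ containing no $P_i\neq Q$. By the Chinese remainder theorem, there is $\xi\in R$ with $\ell^{m+1}\xi\equiv\xi_i-G_0$ modulo $\mm_{P_i}^{m_i}$ for all $P_i\neq Q$. By (\ref{star}), we can write $\xi\equiv G_1+AF_y$ modulo $I_{Z(P)}$, with $G_1\in R_{d-m-1}$ and $A\in R$. Take $G=G_0+\ell^{m+1}G_1$ and $v_i=(\ell^{m+1}A)(P_i)$. The congruences hold because $F_y\in\mm_{P_i}^{m_i-1}$.
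\end{proof}

\section{Proof of Theorem 1}

Put $\chi=N_d-\delta$, so that $e=\max(\chi,0)-1$. Define
$$\Phi:U\times(R_d\setminus\{0\})\longrightarrow\C^\delta$$
by sending $(P,F)$ to the Taylor coefficients of $F$ of order less than $m_i$ at $P_i$, for $1\leq i\leq r$. Let $X=\Phi^{-1}(0)$. The fibre $X_P$ of $X$ over $P\in U$ is $(R_d\cap I_{Z(P)})\setminus\{0\}$, the set of equations of the curves of $E$.

Consider the tangent vector which moves $F$ in the direction $G$ and each $P_i$ in the direction $(0,v_i)$. The differential of $\Phi$ sends it to
$$\bigl(G+v_iF_y\ \bmod\ \mm_{P_i}^{m_i}\bigr)_{1\leq i\leq r}.$$

\smallskip
\noindent$\bullet$ \emph{Dimension.} Lemma \ref{jets}, with any $Q$ different from the $P_i$, shows that $\Phi$ is a submersion at every point of $X$. So $X$ is empty or smooth of pure dimension $2r+\chi$. For general $P$, the fibre $X_P$ is therefore empty or of dimension at most $\chi$. On the other hand, $R_d\cap I_{Z(P)}$ is defined in $R_d$ by $\delta$ linear equations. Its dimension is thus $\max(\chi,0)$, that is, $\dim E=e$.

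From now on we assume $e\geq0$, so that $\chi\geq1$.

\smallskip
\noindent$\bullet$ \emph{Singularities.} Consider the triples $(P,F,Q)$ such that $(P,F)\in X$ and $Q\in\p^2\setminus\{P_1,\ldots,P_r\}$ is a singular point of the curve $F=0$. They are defined by $\delta+3$ equations: $\Phi=0$, and the vanishing of the $1$-jet of $F$ at $Q$. By Lemma \ref{jets} these equations have independent differentials, even with $Q$ held fixed. The set of triples therefore has dimension at most
$$(2r+N_d+2)-(\delta+3)=2r+\chi-1,$$
and so does its image $B_0$ in $X$.

Next, for $1\leq j\leq r$, let $f_j(P,F)$ be the homogeneous part of degree $m_j$ in the Taylor expansion of $F$ at $P_j$. Lemma \ref{jets} with $Q=P_j$, and the choice $v_j=0$, show that $(\Phi,f_j)$ is a submersion at every point of $X$. Hence $f_j$ is a submersion from $X$ to the space of binary forms of degree $m_j$. The forms which are zero or have a repeated factor make up a proper closed subset of that space. Its inverse image $B_j\subset X$ thus has dimension at most $2r+\chi-1$.

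For general $P$, the constructible set $B_0\cup\cdots\cup B_r$ consequently meets $X_P$ in dimension at most $\chi-1$, whereas $X_P$ is irreducible of dimension $\chi$. So a general curve $C$ of $E$ is smooth outside the $P_i$ and has an ordinary point of multiplicity $m_i$ at each $P_i$.

\smallskip
\noindent$\bullet$ \emph{Irreducibility.} Let $S$ be the blow-up of $\p^2$ at the $P_i$, with exceptional curves $E_i$, and let $H$ be the class of a line. The strict transform $\widetilde C$ of $C$ is smooth, of class $dH-\sum m_iE_i$. It remains to see that it is connected, and for this it suffices that $H^1(S,\mathcal O_S(-\widetilde C))=0$. By Serre duality, this group is dual to
$$H^1\Bigl(S,\mathcal O_S\bigl((d-3)H-\textstyle\sum(m_i-1)E_i\bigr)\Bigr)\simeq H^1(\p^2,\mathcal I_T(d-3))\simeq R/(R_{d-3}+I_T),$$
where $T$ is the union of the fat points of multiplicity $m_i-1$ at $P_i$. If $m=1$, then $T$ is empty and the quotient is zero. If $m\geq2$, let $F$ be an equation of $C$. Then $R_{d-m-1}\subset R_{d-3}$ and $I_{Z(P)}+(F_y)\subset I_T$, so the quotient is zero by (\ref{star}). Hence $C$ is irreducible, and it belongs to $V(d;m_1,\ldots,m_r)$. \qed

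\end{document}
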